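\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{{\boldsymbol x}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Anytime-valid bands for conditional hazard functions\\ with streaming data: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the confidence bands of Musta and Patilea (2026) for a curve estimated from streaming data, such as a conditional hazard function. Their main theorem states that these bands are asymptotically valid simultaneously over the argument of the curve and over the sample size. The original proof uses Sakhanenko's strong Gaussian approximation, a blocking construction, the gluing of countably many couplings and Robbins' mixture martingale. We prove the same theorem, for the same bands and under the same conditions, from Bernstein's inequality and a union bound. The inequality is applied along a polynomial subsequence of sample sizes, and the gaps are filled by the triangle inequality. For a suitable spacing, the cost of the union bound matches the normal mixture boundary, including its leading constant. No Gaussian variable, martingale or maximal inequality is involved.
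\end{abstract}

\section{Introduction}\label{sec:intro}

When survival records reach a registry one at a time, the estimated hazard curve is likely to be inspected many times, and the decision to stop may depend on what has been seen. A band around the curve should then hold for all durations and all sample sizes together. For a real parameter, this is the purpose of the \emph{confidence sequences} of \cite{R1970} and of their asymptotic version, due to \cite{WASKR2024}. \cite{MP2026} extended the latter notion to curves. Their Theorem~1 provides \emph{asymptotic confidence band sequences} for a general class of recursive smoothers, and their Theorem~2 applies it to the conditional hazard.

Their proof passes through Gaussian sums. The strong approximation of \cite{S1984} is applied on dyadic blocks of observations, and the blocks are assembled into a coupling with a tail bound valid for all sample sizes. This is done at each point of a countable grid, and the couplings are glued on an enriched probability space. One union bound then controls the coupling errors, and a second one, based on Robbins' mixture martingale, controls the Gaussian sums.

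Our contribution is to replace these steps by one elementary lemma. The boundary to be recovered behaves like $\sqrt{V_n\log V_n}$, where $V_n$ is the variance of the $n$-th partial sum. We inspect the sum only at deterministic \emph{checkpoints}, of which there are about $\sqrt{V_n}$ up to time $n$. Bernstein's inequality and a union bound over the checkpoints give a threshold equivalent to $\{2V_n\log\sqrt{V_n}\}^{1/2}$, which is the required boundary. Between two checkpoints the sum moves by $O(\sqrt{V_n})$, even if all its increments have the largest possible size and the same sign, and this is negligible. Everything that we use is proved below, including Bernstein's inequality.

The estimators, the conditions, the grid, the bands and the statements of Theorems~\ref{theo:band} and~\ref{theo:hazard} are those of \cite{MP2026}. We also keep their way of absorbing the remainders in the unknown half-width, which comes from \cite{WASKR2024}. Working along a polynomial subsequence is the classical method of \cite{Ra1932} for the strong law of large numbers. Union bounds over the sample size go back to \cite{DR1967} in sequential analysis, and are usually combined with a maximal inequality on geometric epochs; see \cite{HRMS2021}. For increments with a fixed bound, the latter paper also gives a Bernstein-type mixture boundary with the Gaussian limiting width \citep[Appendix~C.5]{CR2025}; here the bound grows with the index. Bands for distribution functions are derived without coupling by \cite{MH2023}, on a dyadic grid, and by \cite{HZR2026}. For a density, \cite{MoP2006} use moderate deviations to obtain bands which eventually cover almost surely, with a width of larger order, relative to the standard deviation, than the one considered here. Asymptotic confidence sequences are commonly derived from strong approximations \citep{WASKR2024,BKL2022,GL2026}, and we know of no earlier proof of the theorem of Musta and Patilea other than theirs.

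Section~\ref{sec:learners} recalls the estimators and the conditions. Section~\ref{sec:inference} states the lemma and the theorems, and Section~\ref{sec:discussion} comments on the scope of the argument. The proofs are given in Appendix~\ref{app:proofs}.

\section{One-pass estimation}\label{sec:learners}

\subsection{Setting and notation}

Let $Z_1,Z_2,\ldots$ be independent and identically distributed observations. The target is a bounded function $g$ on $\mathcal T=[t_0,t_1]$, where $0\leq t_0<t_1<\tau_0$. Its estimators are assumed to have a \emph{one-pass expansion}
\begin{equation}\label{eq:onepass}
\hat g_n(t)=\frac1n\sum_{i=1}^n\psi_i(t;Z_i)+\mathfrak r_n(t),\qquad t\in\mathcal T,\ n\geq1,
\end{equation}
with deterministic measurable functions $\psi_i$ and a remainder $\mathfrak r_n$. The typical example is a kernel estimator in which the $i$-th observation has its own bandwidth. Put $\xi_i(t)=\psi_i(t;Z_i)-\EE[\psi_i(t;Z_i)]$ and
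\[
\mathfrak S_n(t)=\sum_{i=1}^n\xi_i(t),\qquad V_n(t)=\sum_{i=1}^n\Var\{\xi_i(t)\},\qquad \bar g_n(t)=\frac1n\sum_{i=1}^n\EE[\psi_i(t;Z_i)].
\]
We fix $a\in(0,1)$ and $\mathfrak b>0$, and write
\[
\kappa=\frac{1+a}{2},\qquad w_n=n^{-(1-a)/2}\sqrt{\log(n+1)},
\]
so that $a<\kappa$ and $nw_n=n^\kappa\sqrt{\log(n+1)}$. The letter $C$ stands for an unspecified constant. As in \cite{MP2026}, the suprema over $\mathcal T$ are taken to be measurable.

\subsection{Conditions}

\noindent\textbf{Condition (I)} (one-pass structure). For some positive constants $C_M,C_V$ and all $i\geq1$,
\begin{equation}\tag{I}\label{cond:I}
\sup_{t\in\mathcal T}|\xi_i(t)|\leq C_Mi^a\ \text{ a.s.},\qquad \sup_{t\in\mathcal T}\Var\{\xi_i(t)\}\leq C_Vi^a,
\end{equation}
and the remainder satisfies $\sup_{t\in\mathcal T}|\mathfrak r_n(t)|=o(w_n)$ almost surely.

\medskip\noindent\textbf{Condition (V)} (variance profile). A known deterministic sequence $(\mathfrak V_n)$, a continuous function $v:\mathcal T\to(0,\infty)$ and computable functions $\hat v_n$ satisfy $c_0n^{1+a}\leq\mathfrak V_n\leq C_0n^{1+a}$, with $0<c_0\leq C_0$, and
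\begin{equation}\tag{V}\label{cond:V}
\sup_{t\in\mathcal T}\Big|\frac{V_n(t)}{\mathfrak V_nv(t)}-1\Big|\to0,\qquad \sup_{t\in\mathcal T}\Big|\frac{\hat v_n(t)}{v(t)}-1\Big|\to0\ \text{ a.s.}
\end{equation}

\medskip\noindent\textbf{Condition (B)} (bias).
\begin{equation}\tag{B}\label{cond:B}
\sup_{t\in\mathcal T}|\bar g_n(t)-g(t)|=O(n^{-\mathfrak b}).
\end{equation}

The fourth condition involves the grid, and is given in Section~\ref{subsec:grid}. Following \cite{MP2026}, we replace $\hat v_n$, and later the estimated at-risk function $\hat R_n$, by its maximum with a positive deterministic sequence decreasing to zero. The bands are then defined for every $n$, and almost surely the modification affects only finitely many $n$.

\section{Anytime-valid inference}\label{sec:inference}

\subsection{Band sequences: the definition and the tool}

Let $\alpha\in(0,1)$. Computable bands $[\hat g_n(t)-\hat L_n(t),\hat g_n(t)+\hat U_n(t)]$, with $\hat L_n,\hat U_n>0$, are a \emph{$(1-\alpha)$-asymptotic confidence band sequence} for $g$ on $\mathcal T$ if one can find bounds $L_n^*,U_n^*$, possibly unknown and defined on an enriched probability space, such that
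\begin{equation}\label{eq:coverage}
\PP\big(g(t)\in[\hat g_n(t)-L_n^*(t),\hat g_n(t)+U_n^*(t)]\ \text{ for all }n\geq1\text{ and }t\in\mathcal T\big)\geq1-\alpha
\end{equation}
and
\begin{equation}\label{eq:ratio}
\sup_{t\in\mathcal T}\Big|\frac{L_n^*(t)}{\hat L_n(t)}-1\Big|\to0,\qquad \sup_{t\in\mathcal T}\Big|\frac{U_n^*(t)}{\hat U_n(t)}-1\Big|\to0\qquad\text{a.s.}
\end{equation}
With a single point $t$ in place of $\mathcal T$, this is the definition of an \emph{asymptotic confidence sequence} for $g(t)$ in \cite{WASKR2024}. The computable bands below are built on the normal mixture boundary
\begin{equation}\label{eq:robbins}
\mathcal B_\rho(V,\delta)=\sqrt{\frac{V\rho^2+1}{\rho^2}\log\Big(\frac{V\rho^2+1}{\delta^2}\Big)},\qquad V\geq0,\ \rho>0,\ \delta\in(0,1),
\end{equation}
of which we only use the formula. The unknown bounds will be built on
\begin{equation}\label{eq:U}
\mathcal U_n(V,\delta)=\sqrt{2Vx_n(\delta)}+C_Mn^ax_n(\delta)+2C_Mn^\kappa,\qquad x_n(\delta)=\log\frac{4n^\kappa(1+\log n)^2}{\delta}.
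\end{equation}

\begin{lemma}[Checkpoint bound]\label{lemma:check}
Let $0\leq a<1$ and $\kappa=(1+a)/2$. Let $\xi_1,\xi_2,\ldots$ be independent and centered, with $|\xi_i|\leq C_Mi^a$ almost surely, and put $\mathfrak S_n=\sum_{i\leq n}\xi_i$ and $V_n=\Var(\mathfrak S_n)$. For every $\delta\in(0,1)$,
\[
\PP\big(|\mathfrak S_n|\leq\mathcal U_n(V_n,\delta)\ \text{ for all }n\geq1\big)\geq1-\delta.
\]
\end{lemma}

\begin{remark}[Spacing of the checkpoints]
The proof uses the checkpoints $n_k=\lceil k^{1/\kappa}\rceil$. To see why, suppose that $\kappa$ is replaced by an exponent $\kappa'\in(0,1]$. The union bound then contributes $2\kappa'V_n\log n$ to the squared boundary. This has to match the term $(1+a)V_n\log n$ coming from \eqref{eq:robbins}, so that $\kappa'$ cannot exceed $\kappa$. In particular, the union bound over all sample sizes, $\kappa'=1$, is too expensive. On the other hand, the triangle inequality over a gap costs $n^{a+1-\kappa'}$, which is $o(nw_n)$ only if $\kappa'\geq\kappa$. Both requirements are met at $\kappa'=\kappa$.
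\end{remark}

\subsection{The calibration grid}\label{subsec:grid}

For $\ell\geq0$, let $G_\ell$ consist of $t_0$, $t_1$ and the multiples of $\tau_02^{-\ell}$ lying in $\mathcal T$, and let $G=\bigcup_\ell G_\ell$. Fix an integer $\ell_0\geq0$, and a deterministic nondecreasing sequence of integers with $\ell_0\leq\ell_n\leq C\log(n+1)$ and $\ell_n\to\infty$. At time $n$, a point $t\in\mathcal T$ is rounded down to $\pi_n(t)=\max\{s\in G_{\ell_n}:s\leq t\}$, so that $|t-\pi_n(t)|\leq\tau_02^{-\ell_n}\to0$.

\medskip\noindent\textbf{Condition (M)} (interpolation).
\begin{equation}\tag{M}\label{cond:M}
\sup_{t\in\mathcal T}|\mathfrak S_n(t)-\mathfrak S_n(\pi_n(t))|=o(nw_n)\ \text{ a.s.}
\end{equation}

Call $\ell(s)=\min\{\ell\geq\ell_0:s\in G_\ell\}$ the depth of $s\in G$, and let $N_\ell\leq2^{\ell+1}$ count the points of depth $\ell$. The point $s$ receives the level
\[
\alpha_s=\frac{\alpha}{N_{\ell(s)}\{\ell(s)-\ell_0+1\}\{\ell(s)-\ell_0+2\}}.
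\]
The points of depth $\ell_0+j$ receive together at most $\alpha/\{(j+1)(j+2)\}$, and $\alpha/\alpha_s\leq2^{\ell_n+1}(\ell_n+2)^2$ for $s\in G_{\ell_n}$. Therefore
\begin{equation}\label{eq:levels}
\sum_{s\in G}\alpha_s\leq\alpha,\qquad \max_{s\in G_{\ell_n}}\log(1/\alpha_s)\leq C\log(n+1).
\end{equation}

\subsection{General results under a one-pass expansion}

\begin{theorem}[Theorem~1 of \citealp{MP2026}]\label{theo:band}
Let $\rho>0$, $\alpha\in(0,1)$ and $2\mathfrak b\geq1-a$, and let $(\hat g_n)$ have the expansion \eqref{eq:onepass}.
\begin{enumerate}
\item[(i)] Assume Conditions \eqref{cond:I}, \eqref{cond:V}, \eqref{cond:B} and \eqref{cond:M}, and set
\[
\hat L_n(t)=\frac1n\,\mathcal B_\rho\big(\mathfrak V_n\hat v_n(\pi_n(t)),\alpha_{\pi_n(t)}\big).
\]
Then $[\hat g_n(t)\pm\hat L_n(t)]$ is a $(1-\alpha)$-asymptotic confidence band sequence for $g$ on $\mathcal T$. Moreover, $\sup_{t\in\mathcal T}\hat L_n(t)=O(w_n)$ almost surely.
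\item[(ii)] Fix $t\in\mathcal T$, and assume only the following: $|\xi_i(t)|\leq C_Mi^a$ for all $i$, $\mathfrak r_n(t)=o(w_n)$ and $\hat v_n(t)\to v(t)>0$, almost surely; $V_n(t)/\{\mathfrak V_nv(t)\}\to1$, with $c_0n^{1+a}\leq\mathfrak V_n\leq C_0n^{1+a}$; and $\bar g_n(t)-g(t)=O(n^{-\mathfrak b})$. Then
\[
\Big[\hat g_n(t)\pm\frac1n\,\mathcal B_\rho\big(\mathfrak V_n\hat v_n(t),\alpha\big)\Big]
\]
is a $(1-\alpha)$-asymptotic confidence sequence for $g(t)$, whose half-width is almost surely of order $w_n$.
\end{enumerate}
\end{theorem}

\begin{remark}[The unknown bounds]
Our bound $L_n^*$, given in \eqref{eq:Lstar}, is the sum of two terms. The first is a deterministic boundary for $\mathfrak S_n/n$ on the grid, valid at level $1-\alpha$ from $n=1$ on. The second collects the bias, the remainder and the interpolation error. The bound of \cite{MP2026} has the same form, but its second term also contains the coupling error. Ours is defined on the original probability space. The constant $C_V$ is never used.
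\end{remark}

\subsection{The conditional hazard function}

Fix a covariate value $\x$. In the censoring and truncation models of \cite{MP2026}, the conditional hazard at $\x$ is
\[
\lambda(t)=\frac{f(t)}{R(t)},\qquad R(t)=R_1(t)+\eta R_2(t).
\]
Here $f(t)$ is the joint sub-density, at $(t,\x)$, of an exactly observed duration and the covariates, $R$ is the at-risk function, and $\eta$ is a real nuisance parameter. The estimator is $\hat\lambda_n=\hat f_n/\hat R_n$, with $\hat R_n=\hat R_{1,n}+\hat\eta_n\hat R_{2,n}$.

\begin{assum}\label{ass:hazard}
\begin{enumerate}
\item[(i)] The hypotheses of Theorem~\ref{theo:band}(i) hold for $g=f$ and $\hat g_n=\hat f_n$.
\item[(ii)] $R_1$ and $R_2$ are continuous on $\mathcal T$, and $\inf_{\mathcal T}R>0$.
\item[(iii)] Almost surely, $|\hat\eta_n-\eta|=o(w_n)$ and $\sup_{\mathcal T}|\hat R_{m,n}-R_m|=o(w_n)$ for $m=1,2$.
\end{enumerate}
\end{assum}

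This is implied by Assumption~1 of \cite{MP2026}, which also requires $R_1,R_2$ to be Lipschitz and $\hat f_n$ to have a given uniform rate (their Condition~(E)).

\begin{theorem}[Hazard; Theorem~2 of \citealp{MP2026}]\label{theo:hazard}
Let Assumption~\ref{ass:hazard} hold, let $\rho>0$ and $\alpha\in(0,1)$, and set
\[
\hat L_n^\lambda(t)=\frac1n\,\mathcal B_\rho\Big(\mathfrak V_n\frac{\hat v_n(\pi_n(t))}{\hat R_n(\pi_n(t))^2},\alpha_{\pi_n(t)}\Big).
\]
Then $[\hat\lambda_n(t)\pm\hat L_n^\lambda(t)]$ is a $(1-\alpha)$-asymptotic confidence band sequence for $\lambda$ on $\mathcal T$, and $\sup_{\mathcal T}\hat L_n^\lambda=O(w_n)$ almost surely. At each fixed $t\in\mathcal T$, the intervals $[\hat\lambda_n(t)\pm n^{-1}\mathcal B_\rho(\mathfrak V_n\hat v_n(t)/\hat R_n(t)^2,\alpha)]$ are a $(1-\alpha)$-asymptotic confidence sequence for $\lambda(t)$.
\end{theorem}

The guarantee for monitoring after a burn-in, given in Proposition~1 of \cite{MP2026} and in their Section~4.1, also follows.

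\begin{corollary}[Monitoring and stopping]\label{cor:monitor}
In the setting of Theorem~\ref{theo:band}(i), for every $\varepsilon>0$,
\[
\lim_{m\to\infty}\PP\big(|\hat g_n(t)-g(t)|\leq(1+\varepsilon)\hat L_n(t)\ \text{ for all }n\geq m\text{ and }t\in\mathcal T\big)=1.
\]
The same holds for the band of Theorem~\ref{theo:hazard}.
\end{corollary}

\section{Discussion}\label{sec:discussion}

Lemma~\ref{lemma:check} takes the place of Lemmas~1--4 of \cite{MP2026}, that is, of Sakhanenko's theorem, the blocked coupling, the gluing lemma and Robbins' inequality. This is possible because \eqref{eq:ratio} only constrains the leading term of the boundary, and Bernstein's inequality already has the Gaussian leading term. We end with three comments on the scope of the argument.

\paragraph{Other targets.} The results of \cite{MP2026} on the cumulative hazard, the survival function and cure models (their Theorems~3 and~4 and Corollary~1) use the Gaussian approximation only through their Theorems~1 and~2. They therefore no longer depend on it. We do not repeat these deductions, nor the verification of the conditions for particular learners.

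\paragraph{Bounded contributions.} The case $a=0$ arises for the cumulative hazard when there is no continuous covariate, and is treated by \citet[Appendix~F]{MP2026} with a modified coupling bound. Lemma~\ref{lemma:check} includes this case, in which the checkpoints are the squares, and our proof of Theorem~\ref{theo:band} applies to it unchanged.

\paragraph{Exact coverage.} Like the theorem itself, our argument only bounds the coverage from below. A coupling contains more information, since it approximates the law of the whole path of partial sums. This matters for sharp results with a delayed start and a boundary tuned to it, as in \cite{BKL2022} and \cite{WASKR2024}. Lemma~\ref{lemma:check} does not give results of that kind.

\section*{AI Use}
{\small This note, including its proofs, was written by Claude (Anthropic).}

\appendix

\section{Proofs for Section~\ref{sec:inference}}\label{app:proofs}

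\subsection{Proof of the tool}

We use Bernstein's inequality in the following form \citep[Section~2.8]{BLM2013}. If $S$ is a finite sum of independent centered variables bounded by $M>0$ in absolute value, and $V=\Var(S)$, then
\begin{equation}\label{eq:bernstein}
\PP\big(|S|>\sqrt{2Vy}+My\big)\leq2e^{-y},\qquad y>0.
\end{equation}
For completeness, we recall the standard argument; we may assume $V>0$. For a summand $\xi$ and $0<\theta<1/M$, the exponential series and $\EE|\xi|^j\leq M^{j-2}\Var(\xi)$, $j\geq2$, give $\EE e^{\theta\xi}\leq1+\theta^2\Var(\xi)/\{2(1-\theta M)\}$. Hence $\log\EE e^{\theta S}\leq\theta^2V/\{2(1-\theta M)\}$ and, by Markov's inequality, $S$ exceeds $y/\theta+\theta V/\{2(1-\theta M)\}$ with probability at most $e^{-y}$. This threshold equals $\sqrt{2Vy}+My$ when $1/\theta=M+\sqrt{V/(2y)}$. The same applies to $-S$.

\begin{proof}[Proof of Lemma~\ref{lemma:check}]
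For $k\geq1$, let $n_k=\lceil k^{1/\kappa}\rceil$ and $y_k=\log\{4k(1+\log k)^2/\delta\}$. We have
\[
\sum_{k\geq1}2e^{-y_k}=\frac\delta2\sum_{k\geq1}\frac1{k(1+\log k)^2}\leq\frac\delta2\Big\{1+\int_1^\infty\frac{\mathrm du}{u(1+\log u)^2}\Big\}=\delta.
\]
By \eqref{eq:bernstein} and a union bound, with probability at least $1-\delta$,
\begin{equation}\label{eq:checkpoints}
|\mathfrak S_{n_k}|\leq\sqrt{2V_{n_k}y_k}+C_Mn_k^ay_k\qquad\text{for all }k\geq1.
\end{equation}
Given $n\geq1$, take $k=\lfloor n^\kappa\rfloor$. Then $n_k\leq n$, $V_{n_k}\leq V_n$ and $y_k\leq x_n(\delta)$. The interval $[k,n^\kappa]$ has length less than one, and on it the derivative of $u\mapsto u^{1/\kappa}$ is at most $2n^{1-\kappa}$, since $1<1/\kappa\leq2$. Thus $n-n_k\leq n-k^{1/\kappa}\leq2n^{1-\kappa}$ and, almost surely,
\[
|\mathfrak S_n-\mathfrak S_{n_k}|\leq2n^{1-\kappa}\,C_Mn^a=2C_Mn^\kappa.
\]
Adding this to \eqref{eq:checkpoints} gives $|\mathfrak S_n|\leq\mathcal U_n(V_n,\delta)$.
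\end{proof}

\subsection{Proofs of the general results}

From now on, $s$ stands for $\pi_n(t)$. The symbols $o$, $O$, $\asymp$ (same order) and $\sim$ (ratio tending to one) refer to $n\to\infty$, and hold almost surely and uniformly in $t\in\mathcal T$.

\begin{proof}[Proof of Theorem~\ref{theo:band}]
\textit{Step 1 (Coverage).} Let $\omega_n(t)=\hat g_n(t)-g(t)-\mathfrak S_n(s)/n$ and
\begin{equation}\label{eq:Lstar}
L_n^*(t)=U_n^*(t)=\frac1n\,\mathcal U_n(V_n(s),\alpha_s)+|\omega_n(t)|.
\end{equation}
Apply Lemma~\ref{lemma:check} at each $u\in G$, with $\delta=\alpha_u$. By \eqref{eq:levels}, with probability at least $1-\alpha$, $|\mathfrak S_n(u)|\leq\mathcal U_n(V_n(u),\alpha_u)$ for all $u\in G$ and all $n$. On this event, $|\hat g_n(t)-g(t)|\leq L_n^*(t)$ for all $n$ and $t$. This is \eqref{eq:coverage}.

\smallskip
\textit{Step 2 (Equivalence of the half-widths).} By \eqref{eq:onepass} and Conditions \eqref{cond:M}, \eqref{cond:B} and \eqref{cond:I},
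\[
\omega_n(t)=\frac{\mathfrak S_n(t)-\mathfrak S_n(s)}n+\{\bar g_n(t)-g(t)\}+\mathfrak r_n(t)=o(w_n),
\]
where we used $n^{-\mathfrak b}\leq n^{-(1-a)/2}=o(w_n)$. Put
\[
A_n(s)=\log(n^{1+a}/\alpha_s^2),\qquad D_n(s)=\sqrt{\mathfrak V_nv(s)A_n(s)}.
\]
By \eqref{eq:levels}, $A_n(s)\asymp\log n$. As $v$ is bounded and bounded away from zero, $D_n(s)\asymp nw_n$. In \eqref{eq:U}, we have $2x_n(\alpha_s)=A_n(s)+O(\log\log n)\sim A_n(s)$, and $V_n(s)\sim\mathfrak V_nv(s)$ by \eqref{cond:V}. The first term of $\mathcal U_n(V_n(s),\alpha_s)$ is thus equivalent to $D_n(s)$. The other two are $O(n^a\log n+n^\kappa)=o(nw_n)$, because $a<\kappa$. Hence
\begin{equation}\label{eq:Lstar_equiv}
nL_n^*(t)\sim D_n(s).
\end{equation}
On the other hand, for any $W=W_n(t)\asymp n^{1+a}$, formula \eqref{eq:robbins} gives
\begin{equation}\label{eq:B_equiv}
\mathcal B_\rho(W,\alpha_s)^2=(W+\rho^{-2})\Big\{A_n(s)+\log\frac{W\rho^2+1}{n^{1+a}}\Big\}\sim WA_n(s).
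\end{equation}
Taking $W=\mathfrak V_n\hat v_n(s)\sim\mathfrak V_nv(s)$, we get $n\hat L_n(t)\sim D_n(s)$. Together with \eqref{eq:Lstar_equiv}, this proves \eqref{eq:ratio} and $\hat L_n(t)\asymp w_n$, hence (i).

For (ii), repeat the two steps with $\{t\}$ in place of both $\mathcal T$ and $G$, with $s=t$ and $\alpha_s=\alpha$. Then \eqref{cond:M} and \eqref{eq:levels} are trivial, and the other properties used above are the hypotheses of (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:hazard}]
By Assumption~\ref{ass:hazard}(ii)--(iii), $\hat R_n(t)-R(t)=o(w_n)$. Since $R$ is uniformly continuous and bounded away from zero, $\hat R_n(t)\sim R(t)\sim R(s)\sim\hat R_n(s)$. Let $L_n^*$ and $D_n$ be as in the previous proof, for $g=f$, and define
\[
L_n^{*\lambda}(t)=\frac{L_n^*(t)+|\lambda(t)|\,|\hat R_n(t)-R(t)|}{\hat R_n(t)}.
\]
The identity $\hat\lambda_n-\lambda=\{(\hat f_n-f)-\lambda(\hat R_n-R)\}/\hat R_n$ shows that, on the event of Step~1, $|\hat\lambda_n(t)-\lambda(t)|\leq L_n^{*\lambda}(t)$ for all $n$ and $t$. As $\lambda$ is bounded, \eqref{eq:Lstar_equiv} gives $nL_n^{*\lambda}(t)\sim D_n(s)/R(s)$. By \eqref{eq:B_equiv} with $W=\mathfrak V_n\hat v_n(s)/\hat R_n(s)^2$, we also have $n\hat L_n^\lambda(t)\sim D_n(s)/R(s)\asymp nw_n$. This proves the statement for the band. For a fixed $t$, take again $s=t$ and $\alpha_s=\alpha$.
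\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monitor}]
By \eqref{eq:coverage} and \eqref{eq:ratio}, the event
\[
\mathcal E=\Big\{\limsup_{n\to\infty}\ \sup_{t\in\mathcal T}\frac{|\hat g_n(t)-g(t)|}{\hat L_n(t)}\leq1\Big\}
\]
has probability at least $1-\alpha$. A change of $\alpha$ shifts $A_n(s)$ by a constant, and so replaces $\hat L_n$ by an equivalent half-width. Up to a null set, $\mathcal E$ therefore does not depend on $\alpha$, and $\PP(\mathcal E)=1$. The events in the statement increase with $m$, and their union contains $\mathcal E$. The argument for the hazard is identical.
\end{proof}

\end{document}
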